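# Tight lower bounds for inferring phylogenetic networks from gene trees

Claude

*Autonomous unpublished manuscript*

## Abstract

HYBRIDIZATION NUMBER asks whether $t$ rooted trees on the same $n$ taxa are displayed by a phylogenetic network with at most $k$ reticulations. Whether it is fixed-parameter tractable in $k$ has been open since at least 2012. We prove that it is W[1]-hard, and that under the Exponential Time Hypothesis (ETH) it has no $f(k)(nt)^{o(k)}$ algorithm. This holds even if the trees become compatible after two taxa are deleted. For binary trees, where the problem is fixed-parameter tractable, we prove that ETH excludes the running times $2^{o(k\log k)}\mathrm{poly}(n,t)$ and $2^{o(n\log n)}\mathrm{poly}(t)$. Both bounds in $k$ are tight. They also hold when the network is required to be forest-based or tree-based.

## 1. Introduction

Huber, Moulton and Scholz [1] introduced *forest-based networks*, which are forests with arcs added between different trees, as a basis for models and algorithms for reticulate evolution. Recognizing them is NP-complete [2]. In applications, however, the network is unknown and must be inferred from gene trees. The standard formulation of this task is the following.

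> **HYBRIDIZATION NUMBER.** Given a set $\mathcal T$ of $t$ rooted trees on a set $X$ of $n$ taxa and an integer $k\ge1$, is there a network with at most $k$ reticulations that displays every tree in $\mathcal T$?

As usual, vertices with more than two children express uncertainty, and the network may resolve them.

### Previous results

- For two binary trees the problem is NP-hard [3] and fixed-parameter tractable (FPT) [4]. It can be solved in time $O(3.18^k n)$ [5] and in time $2^n\mathrm{poly}(n)$ [6].
- For three binary trees it can be solved in time $c^k\mathrm{poly}(n)$ [7].
- For arbitrarily many binary trees it is FPT [8]. Algorithms that are single-exponential in $k$ or in $n$ had been neither found nor excluded (see [7]).
- For arbitrary trees of maximum outdegree $\Delta$, there are kernels with $4k(5k)^t$ and $20k^2(\Delta-1)$ leaves, and an $n^{f(k)}t$ algorithm [9, 10].
- If the network only has to display each cluster of the trees separately, the problem is FPT [11].

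Kelk and Scornavacca [9] asked whether the general problem is FPT in $k$, and suspected that it is. Van Iersel, Kelk and Scornavacca [10] call this "the main remaining open problem".

### New results

Write $h(\mathcal T)$ for the least reticulation number of a network displaying $\mathcal T$.

**Theorem 1.** Given a graph $\Gamma$ and an integer $\omega$ with $2\le\omega\le|V(\Gamma)|$, put $k=8\omega-1$. One can construct in polynomial time a set $\mathcal T$ of trees on a set $X$, two taxa $y,z\in X$, and a binary tree $B$ on $X\setminus\{y,z\}$ such that:

1. $B$ refines every tree of $\mathcal T$ restricted to $X\setminus\{y,z\}$.
2. If $\Gamma$ has a clique of size $\omega$, then $\mathcal T$ is displayed by a binary network with $k$ reticulations that is based on the forest $\{B,y,z\}$.
3. Otherwise $h(\mathcal T)>k$.

Hence HYBRIDIZATION NUMBER is W[1]-hard with parameter $k$. Under ETH it has no $f(k)(nt)^{o(k)}$ algorithm for any computable $f$.

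The last two sentences follow because CLIQUE is W[1]-hard and, under ETH, has no $f(\omega)|V(\Gamma)|^{o(\omega)}$ algorithm [12].

**Theorem 2.** Under ETH, HYBRIDIZATION NUMBER on binary trees has no $2^{o(n\log n)}\mathrm{poly}(t)$ algorithm, even when $k\le n$. In particular, it has no $2^{o(k\log k)}\mathrm{poly}(n,t)$ algorithm. This remains true under the promise that every yes-instance has a binary forest-based solution.

Section 5 shows that the methods of [9, 10] give matching upper bounds:

| Input trees | Achievable | Impossible under ETH |
|---|---|---|
| arbitrary | $n^{O(k)}\,t$ | $f(k)\,(nt)^{o(k)}$ |
| binary | $2^{O(k\log k)}\,\mathrm{poly}(n,t)$ | $2^{o(k\log k)}\,\mathrm{poly}(n,t)$ |

In both reductions, yes-instances have binary forest-based solutions and no-instances have no solution of any kind. Allowing several roots does not help, since adding a common parent to the roots creates no reticulation. So both lower bounds hold for **every class of networks, with one root or several, that contains the binary single-rooted forest-based networks**. This includes the tree-based networks [1, Section 4]. Theorem 1 applies even when the base forest is given in advance. It also gives W[1]-hardness for minimizing the *level* of the network (Corollary 4).

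## 2. Preliminaries

A *network* on $X$ is an acyclic digraph with one source, the *root*, whose sinks (*leaves*) are the elements of $X$. Its reticulation number is
$$r(N)=\sum_{v\ne \text{root}}(\mathrm{indeg}(v)-1)=|A(N)|-|V(N)|+1,$$
the cycle rank of its underlying graph. A network is *binary* if its root has outdegree 2, its leaves have indegree 1, and every other vertex has (indegree, outdegree) equal to $(1,2)$ or $(2,1)$. Restricting to binary networks does not change $h$ [10, Observation 1].

A *tree* is a network with $r=0$ and no vertex of outdegree 1. In an out-tree, the *cluster* of a vertex is the set of leaves below it. Any two clusters of an out-tree are nested or disjoint.

Let $T$ be a tree on a subset of $X$. An *embedding* of $T$ in $N$ is an out-tree $E\subseteq N$ such that $E$ is rooted at the root of $N$, $E$ has the same leaves as $T$, and every cluster of $T$ is a cluster of $E$. We say that $N$ *displays* $T$ if such an embedding exists. Equivalently, $N$ contains a subdivision of a refinement of $T$.

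A network is *forest-based* [1] if it has a spanning forest of at least two out-trees, with the same leaves as the network, such that every remaining arc joins two different trees. Suppressing the vertices of outdegree 1 in this forest gives a *base forest*.

Components, cycles and bridges always refer to the underlying undirected graph. If $H$ is a connected subgraph of $N$, then contracting $H$ leaves a graph of cycle rank $r(N)-r(H)$. This gives:

**(F)** We have $r(H)\le r(N)$. If equality holds, then every arc outside $H$ is a bridge of $N$, and every path with both ends in $H$ lies in $H$.

### Anchors

A *chain* of length $L$ in a tree is a sequence of leaves $x_1,\dots,x_L$ whose parents are distinct, have outdegree 2, and form a directed path in this order. The idea that long chains survive in networks with few reticulations is standard [4, 8, 10]. We need the following version.

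**Lemma 3.** Let $\mathcal F$ be a nonempty set of trees with the same leaves and a common chain $x_1,\dots,x_L$, where $L=4K+2$. Let $N$ display $\mathcal F$, with $r(N)\le K$. Then there are an index $j$ and an arc $e$ of $N$ with the following property. Every embedding $E$ of every $T\in\mathcal F$ contains $e$, and the cluster of the head of $e$ in $E$ equals the cluster of the parent of $x_j$ in $T$.

*Proof.* Fix $T_0\in\mathcal F$ and an embedding $E_0$ of $T_0$. Extend $E_0$ to a spanning out-tree $S$ of $N$. Let $p_i$ be the parent of $x_i$ in $T_0$, and let $p_{L+1}$ be the other child of $p_L$. Let $v_i$ be the lowest vertex of $E_0$ with the same cluster as $p_i$.

For $i\le L$, let $U_i$ consist of the descendants of $v_i$ in $S$ that are not descendants of $v_{i+1}$. (A vertex counts as its own descendant.) These sets are disjoint, and $x_i$ is the only leaf of $T_0$ in $U_i$.

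The arcs outside $S$ have at most $2K$ ends. So for some even $j$, the set $U=U_{j-1}\cup U_j$ contains none of these ends. Every path from the root to a vertex of $U$ therefore passes through $v_{j-1}$ and follows $S$ from there. The only arc leaving $U$ is the arc of $S$ entering $v_{j+1}$.

Let $e$ be the arc entering $v_j$, and let $E$ be an embedding of $T\in\mathcal F$. The path to $x_j$ in $E$ contains $e$. Let $D$ be the set of leaves reached in $E$ through the arc leaving $U$, with $D=\emptyset$ if $E$ does not use that arc. The cluster of $v_j$ in $E$ is $\{x_j\}\cup D$.

A vertex of $E$ whose cluster contains $x_j$ but not $x_{j-1}$ lies in $U$, so its cluster is $\{x_j\}$ or $\{x_j\}\cup D$. The cluster of the parent of $x_j$ in $T$ contains $x_j$, omits $x_{j-1}$, and is not a singleton. Hence it equals $\{x_j\}\cup D$. ∎

Call $e$ the *anchor* of the chain, and call the parent of $x_j$ in $T$ its *gate*. Suppose $\mathcal F$ has $\alpha\ge1$ disjoint common chains of length $4K+2$, and fix an anchor for each. Distinct gates have distinct clusters, so the anchors are distinct. Lemma 3 gives:

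**(A)** In any embedding of $T\in\mathcal F$, the anchors on the path from the root to a leaf correspond, in order, to the gates on the path to that leaf in $T$.

Let $N^-$ be $N$ with the anchors deleted. Every component of $N^-$ contains an end of an anchor. If $N^-$ has $\kappa$ components and cycle rank $\mu$, then
$$r(N)=\alpha-\kappa+1+\mu. \tag{1}$$

## 3. Arbitrary trees: proof of Theorem 1

We force the network to consist of the tree $B$ together with paths that leave $B$ towards $y$ and $z$. The heights at which these paths leave are our variables. Unresolved trees can demand that one of several heights is large. To demand that one of two heights is small, we use a bottleneck that $y$ and $z$ cannot use simultaneously.

### 3.1 Threshold clauses

Let $V(\Gamma)=[\nu]=\{1,\dots,\nu\}$ and $m=2\omega$. We use variables $p_1,\dots,p_m,q_1,\dots,q_m\in[\nu]$ and three kinds of clauses, all with thresholds in $[\nu]$:
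$$\bigvee_{i\in I}(p_i\ge a_i),\qquad \bigvee_{i\in I}(q_i\ge a_i),\qquad (p_i\le a)\vee(q_i\le b).$$
Call these *$p$-clauses*, *$q$-clauses* and *mixed clauses*. For $i\le\omega$ write $i'=i+\omega$. For every $a\in[\nu-1]$ include the clauses
$$(p_i\ge a+1)\vee(p_{i'}\ge\nu+1-a)\qquad(i\le\omega),$$
$$(q_i\ge a+1)\vee(q_{i'}\ge\nu+1-a)\qquad(i\le\omega),$$
$$(p_i\le a)\vee(q_i\le\nu-a)\qquad(i\le m).$$
These three families say exactly that
$$p_i+p_{i'}\ge\nu+1,\qquad q_i+q_{i'}\ge\nu+1,\qquad p_i+q_i\le\nu+1.$$
Bounding $p_i+p_{i'}+q_i+q_{i'}$ from both sides shows that all of these are equalities.

Now let $i<j\le\omega$, and let $a,b\in[\nu]$ be equal or nonadjacent in $\Gamma$. Include the clause
$$(p_i\ge a+1)\vee(p_{i'}\ge\nu+2-a)\vee(p_j\ge b+1)\vee(p_{j'}\ge\nu+2-b),$$
omitting literals with threshold $\nu+1$. The clause is nonempty because $\nu\ge2$. Given the equalities, it says that $(p_i,p_j)\ne(a,b)$.

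So in any solution, $p_1,\dots,p_\omega$ form a clique. Conversely, a clique $p_1,\dots,p_\omega$ extends to a solution by setting $p_{i'}=q_i=\nu+1-p_i$ and $q_{i'}=p_i$.

### 3.2 The trees

Put $k=4m-1=8\omega-1$ and $L=4k+2$. There are $2m$ *branches*, named $Y_1,\dots,Y_m,Z_1,\dots,Z_m$. Each branch $\beta$ is a binary caterpillar whose leaves are, from top to bottom:

- an *upper chain* of $L$ leaves;
- a *ruler* of $\nu-1$ leaves;
- a *lower chain* of $L$ leaves;
- one leaf $b_\beta$, the *foot*.

Obtain $B$ from any binary tree with $2m$ leaves by replacing its leaves with the branches. Let $X_0$ be the leaf set of $B$, and let $X=X_0\cup\{y,z\}$.

For $a\in[\nu]$, let $C_\beta(a)$ be the cluster consisting of the foot, the lower chain and the $a-1$ lowest ruler leaves of $\beta$. Let $e_\beta(a)$ be the arc of $B$ entering the vertex with this cluster. Let $e_\beta(0)$, the *foot arc*, be the arc entering $b_\beta$. Put
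$$R_\beta[a,b]=\{e_\beta(c):a\le c\le b\},\qquad R_\beta=R_\beta[1,\nu].$$

For distinct arcs $e,f$ of $B$, let $B(e,f)$ be obtained by subdividing $e$ and $f$ and attaching $y$ and $z$, respectively, to the new vertices. For disjoint nonempty arc sets $P,Q$, let $T(P,Q)$ be the tree whose clusters are those common to all $B(e,f)$ with $e\in P$ and $f\in Q$. Each such $B(e,f)$ refines $T(P,Q)$, so statement 1 of the theorem will hold.

The set $\mathcal T$ contains the *forcing trees*
$$T(R_{Y_i},R_{Z_i}),\qquad T(\{e_\beta(0)\},R_{Z_1}),\qquad T(R_{Y_1},\{e_\beta(0)\})$$
for all $i\le m$ and all branches $\beta$. It also contains one tree for each clause:

| Clause | Tree |
|---|---|
| $\bigvee_{i\in I}(p_i\ge a_i)$ | $T\big(\bigcup_{i\in I}R_{Y_i}[a_i,\nu],\ R_{Z_1}\big)$ |
| $\bigvee_{i\in I}(q_i\ge a_i)$ | $T\big(R_{Y_1},\ \bigcup_{i\in I}R_{Z_i}[a_i,\nu]\big)$ |
| $(p_i\le a)\vee(q_i\le b)$ | $T\big(R_{Y_i}[0,a],\ R_{Z_i}[0,b]\big)$ |

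The construction takes polynomial time.

The forcing trees have a simple description. Placing a taxon on $R_\beta$ collapses the ruler of $\beta$ to a single vertex, whose children are that taxon, the ruler leaves and the top vertex of the lower chain. Placing a taxon on $e_\beta(0)$ makes it the sibling of $b_\beta$. The rest of $B$ is unchanged. In particular, all $4m$ upper and lower chains are common chains of the forcing trees.

### 3.3 A solution gives a network

Let $(p,q)$ satisfy the clauses. Start with $B$.

1. Subdivide the foot arcs by vertices $f_1,\dots,f_{2m}$.
2. Subdivide each $e_{Y_i}(p_i)$ by a vertex $y_i$, and each $e_{Z_i}(q_i)$ by a vertex $z_i$.
3. Add two new directed paths $(g_2,\dots,g_{2m},g,u_1,\dots,u_m,y)$ and $(v_1,\dots,v_m,z)$.
4. Add the arcs $f_1g_2$, $f_jg_j$ for $2\le j\le 2m$, $y_iu_i$ and $z_iv_i$ for $i\le m$, and $gv_1$.

The result is a binary network. Its reticulations are the $g_j$, $u_i$ and $v_i$, so there are $4m-1=k$ of them. The subdivided tree $B$ and the two new paths form a spanning forest, and each arc from step 4 joins two different trees of this forest. Thus the network is based on $\{B,y,z\}$.

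Let $e$ be a foot arc or some $e_{Y_i}(p_i)$. Let $f$ be a foot arc or some $e_{Z_j}(q_j)$. If $e$ and $f$ are not both foot arcs, the network displays $B(e,f)$: a taxon attached to a foot arc is routed through $g$, and any other taxon is routed through $y_iu_i$ or $z_jv_j$.

For every tree $T(P,Q)\in\mathcal T$, the set $P\times Q$ contains such a pair. This is immediate for forcing trees. For a $p$-clause or a $q$-clause, use a true literal. For a mixed clause with $p_i\le a$, use $(e_{Y_i}(p_i),e_{Z_i}(0))$; the case $q_i\le b$ is symmetric. This proves statement 2.

### 3.4 A network gives a solution

Suppose $N$ displays $\mathcal T$ and $r(N)\le k$. Fix one embedding of each forcing tree, and call these the *forcing embeddings*.

**Step 1: $N$ is the union of the forcing embeddings, and $N^-$ is a forest.**

Let $H$ be this union. It is a network on $X$ with $r(H)\le k$. Apply Lemma 3 to $H$ and the $4m$ chains of the forcing trees. Each branch $\beta$ gets an upper and a lower anchor. Let $o_\beta$ be the head of its lower anchor.

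By (A), the following directed paths exist in $H^-$.

- For every $\beta$, the path to $b_\beta$ gives a path from the root to the tail of the upper anchor. It also gives a path from the head of the upper anchor to the tail of the lower anchor.
- The tree $T(R_{Y_i},R_{Z_i})$ gives a path from the head of the upper anchor of $Y_i$ to $y$, and one from the head of the upper anchor of $Z_i$ to $z$.
- The other forcing trees give a path from every $o_\beta$ to $y$, and one from every $o_\beta$ to $z$.

So every end of an anchor lies in the component of the root or in the component containing $y$ and $z$. Hence $\kappa\le2$, and (1) gives
$$k\ge r(N)\ge r(H)\ge 4m-1+\mu=k+\mu.$$
Therefore $\mu=0$ and $r(H)=r(N)$. Every arc of $N$ lies on a path from the root to a leaf, and both ends of such a path lie in $H$. By (F), $N=H$.

**Step 2: all embeddings agree on $X_0$.**

Since $N^-$ is a forest, a path from the root to a given leaf is determined by its sequence of anchors. For $x\in X_0$, this sequence is the same in all forcing embeddings, by (A). So all forcing embeddings contain the same out-tree $B^*$ formed by the paths to $X_0$. It contains all the anchors.

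Every arc of $N$ belongs to a forcing embedding, which is an out-tree containing $B^*$. Hence no arc outside $B^*$ has its head in $B^*$. It follows that every embedding of every tree of $\mathcal T$ contains $B^*$. Moreover, its path to $y$ follows $B^*$ up to some vertex and never meets $B^*$ again. Call this vertex the *exit* of $y$, and define the exit of $z$ in the same way.

For a vertex $w$ of $B^*$, let $W(w)\ne\emptyset$ be its cluster in $B^*$. Let $w$ be the exit of $y$ in an embedding of $T\in\mathcal T$, and let $C$ be a cluster of $T$ that meets $X_0$. The vertex of the embedding with cluster $C$ lies in $B^*$, and it is an ancestor of $w$ (possibly $w$ itself) exactly when $y\in C$. This gives:

**(E)** If $y\in C$, then $W(w)\subseteq C$. If $y\notin C$, then $W(w)$ is not a proper subset of $C\cap X_0$.

The same holds for $z$.

**Step 3: the exits define an assignment.**

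An arc leaving $B^*$ belongs to a forcing embedding. So every exit is also an exit in some forcing embedding.

All forcing embeddings that place $y$ on $R_{Y_i}$ use the same path to $y$, because this path contains just the upper anchor of $Y_i$. Call their common exit $w_{Y_i}$, and define $w_{Z_i}$ likewise using $z$. By (E), every exit is of one of two types:

- a vertex $w_\beta$, with $W(w_\beta)\subseteq C_\beta(\nu)$;
- a *foot exit* of a branch $\beta$, with cluster $\{b_\beta\}$ in $B^*$.

In both cases its cluster is a proper subset of the leaf set of $\beta$. Define
$$p_i=\min\{a\in[\nu]:W(w_{Y_i})\subseteq C_{Y_i}(a)\},\qquad q_i=\min\{a\in[\nu]:W(w_{Z_i})\subseteq C_{Z_i}(a)\}.$$

**Step 4: the $p$-clauses and $q$-clauses hold.**

Consider an embedding of the tree for $\bigvee_{i\in I}(p_i\ge a_i)$, and let $w$ be the exit of $y$. For each branch other than the $Y_i$ with $i\in I$, this tree has a cluster that omits $y$ and meets $X_0$ in exactly the leaf set of that branch. By (E), $w$ is therefore $w_{Y_i}$ or a foot exit of $Y_i$, for some $i\in I$.

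The tree also has the cluster $C_{Y_i}(a_i)$. By (E), $W(w)$ is not a proper subset of it. So $w=w_{Y_i}$ and $p_i\ge a_i$. The argument for $q$-clauses is symmetric.

**Step 5: the mixed clauses hold.**

The tree for $(p_i\le a)\vee(q_i\le b)$ has the clusters $C_{Y_i}(a)\cup\{y\}$ and $C_{Z_i}(b)\cup\{z\}$. Suppose that $p_i>a$ and $q_i>b$. By (E), in an embedding of this tree, $y$ uses a foot exit of $Y_i$ and $z$ uses a foot exit of $Z_i$.

These exits lie below $o_{Y_i}$ and $o_{Z_i}$, respectively. So the embedding contains anchor-free paths from $o_{Y_i}$ to $y$ and from $o_{Z_i}$ to $z$. The two paths are vertex-disjoint, because their initial vertices are incomparable in the embedding.

Both paths lie in the same tree of the forest $N^-$. Hence some arc $e$ of that tree separates $\{o_{Y_i},y\}$ from $\{o_{Z_i},z\}$. By Step 1, $N^-$ also contains directed paths from $o_{Y_i}$ to $z$ and from $o_{Z_i}$ to $y$. These must traverse $e$ in opposite directions, which is impossible.

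All clauses hold, so $\Gamma$ has a clique of size $\omega$. This proves Theorem 1. ∎

### 3.5 Level

The *level* of a binary network is the largest cycle rank of its 2-edge-connected components.

**Corollary 4.** Deciding whether a set of trees is displayed by a binary network of level at most $k$ is W[1]-hard. Under ETH it has no $f(k)(nt)^{o(k)}$ algorithm.

*Proof.* Use the same instance. The level is at most the reticulation number, so it suffices to turn a solution $N$ of level at most $k$ into one with at most $k$ reticulations.

Let $S$ be the set of leaves below a bridge of $N$, and suppose $|S|\ge2$. Then $S$ is a cluster of every embedding, so it is nested with or disjoint from every cluster of every forcing tree. All pairs $\{b_\beta,y\}$ and $\{b_\beta,z\}$ are such clusters. Hence $S$ contains either all or none of $y$, $z$ and the feet.

Every cluster of $B$ has the form $C\cap X_0$ for a cluster $C$ of a forcing tree. Since $B$ is binary, $S\cap X_0$ is therefore a cluster of $B$. It has at least two elements, so it contains a foot. Thus $S$ contains $y$, $z$ and all the feet, which forces $S=X$.

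Take the lowest 2-edge-connected component that has all of $X$ below it. Each bridge leaving it has exactly one leaf below it. Keep this component and attach those leaves to it directly. The resulting network displays $\mathcal T$ and has at most $k$ reticulations. ∎

## 4. Binary trees: proof of Theorem 2

We first show that missing taxa can be filled in at an exactly known cost. We then show that two trees can force any prescribed network. The reduction forces a small network and encodes an assignment by the positions of many additional leaves in it.

### 4.1 Filling in missing taxa

For trees with different leaf sets, define $h$ using networks on the union $X$ of the leaf sets.

Suppose $x\in X$ is missing from at least one tree of $\mathcal T$, and let $x',x''$ be new taxa. For $T\in\mathcal T$, form $T^x$ by adding a new root with two subtrees. One subtree is $T$. The other is $(x',x'')$ if $x$ is a leaf of $T$, and $((x,x'),x'')$ otherwise. Let $\mathcal T^x=\{T^x:T\in\mathcal T\}$.

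**Lemma 5.** We have $h(\mathcal T^x)=h(\mathcal T)+1$. Moreover, if a binary forest-based network with $K$ reticulations displays $\mathcal T$, then one with $K+1$ reticulations displays $\mathcal T^x$.

*Proof.* Let a binary network $N$ display $\mathcal T$. Join $N$ and $(x',x'')$ under a new root. Subdivide the arcs entering $x'$ and $x$, and add an arc from the first subdivision vertex to the second. The result displays $\mathcal T^x$ and has one more reticulation.

If $N$ is forest-based, put the new parent of $x$ in the tree of the spanning forest that contains $x$. Let all other new vertices form one new tree. This shows that the new network is forest-based.

Conversely, let $N$ display $\mathcal T^x$, and fix an embedding $E_T$ of each $T^x$. Let $H$ be the union, over $T\in\mathcal T$, of the paths in $E_T$ from the root to the leaves of $T$. Then $H$ is a network on $X$ displaying $\mathcal T$. We show that $r(H)<r(N)$.

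Suppose not. Let $uv$ be the first arc outside $H$ on a path from the root to $x'$. By (F), it is a bridge. The set $S$ of leaves below it satisfies $x'\in S\subseteq\{x',x''\}$. Every $E_T$ contains $uv$ and has cluster $S$ at $v$.

Since $u$ lies in $H$, there are a tree $T$ and a leaf $w$ of $T$ such that $u$ lies on the path to $w$ in $E_T$. The tree $T^x$ has a cluster that contains $x'$ and $x''$ but not $w$. A vertex of $E_T$ with this cluster lies on the path to $x'$, strictly below $u$. So $S=\{x',x''\}$.

But some tree of $\mathcal T^x$ has the cluster $\{x,x'\}$, which is neither nested with nor disjoint from $S$. This is a contradiction. ∎

### 4.2 Forcing a network

Let $G$ be a binary network and $K=r(G)$. Form $G^+$ by subdividing every arc $4K+3$ times and attaching a new leaf to each new vertex. On each arc of $G$, the first $4K+2$ new leaves form its *chain*, and the last is its *spare leaf*.

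Label the two arcs entering each reticulation of $G^+$ by 1 and 2. For $i=1,2$, obtain the binary tree $T_i$ by keeping only the arc labelled $i$ at each reticulation and suppressing vertices of outdegree 1. All the chains are common to $T_1$ and $T_2$.

**Lemma 6.** Let $N$ be a network, possibly with additional leaves, that displays $T_1$ and $T_2$ and has $r(N)\le K$. Then there is a map $\varphi:V(N)\to V(G)$ such that:

- $\varphi$ sends the root to the root and fixes each leaf of $G$;
- each arc of $G$ is the image of exactly one arc of $N$, called its anchor;
- every other arc of $N$ has both ends mapped to the same vertex.

*Proof.* Lemma 3 gives an anchor for each arc of $G$. For $v\in V(G)$, let $Q_v$ consist of the heads of the anchors of the arcs entering $v$ and the tails of the anchors of the arcs leaving $v$. If $v$ is the root, add the root of $N$ to $Q_v$. If $v$ is a leaf, add that leaf.

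Let $uv$ and $vw$ be arcs of $G$. In one of $T_1,T_2$, the path to the spare leaf of $vw$ passes the gates of $uv$ and $vw$ consecutively. By (A), the head of the first anchor is joined in $N^-$ to the tail of the second. The initial and final segments of such root-to-leaf paths deal with the root and the leaves of $G$ in the same way. So each $Q_v$ lies in one component of $N^-$.

Thus $\kappa\le|V(G)|$, and (1) gives
$$K\ge r(N)\ge |A(G)|-\kappa+1\ge|A(G)|-|V(G)|+1=K.$$
Hence $\kappa=|V(G)|$, and each component of $N^-$ contains exactly one set $Q_v$. Map that component to $v$. ∎

### 4.3 A constraint problem

Under ETH, 3-COLOURING on $\nu$ vertices has no $2^{o(\nu)}$ algorithm [13]. We use the standard grouping technique, as in [14].

Let $\gamma=\lceil\frac15\log_3\nu\rceil$. After adding fewer than $\gamma$ isolated vertices, divide the vertices into ordered groups of size $\gamma$. Let $V_1,V_2$ be two disjoint copies of the set of groups; their elements are the *variables*. Let $D_1,D_2$ be two disjoint copies of $\{1,2,3\}^\gamma$. A variable in $V_j$ takes a value in $D_j$, which we read as a colouring of its group.

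Call $(v,a,w,b)\in V_1\times D_1\times V_2\times D_2$ *forbidden* if the colouring $a$ of $v$ and the colouring $b$ of $w$ disagree on a common vertex, or give the same colour to the two ends of an edge. The graph is 3-colourable exactly when there is an assignment $c$ such that no tuple $(v,c(v),w,c(w))$ is forbidden.

There are $O(\nu/\log\nu)$ variables, and $|D_1|=|D_2|=O(\nu^{1/5})$.

### 4.4 The reduction

Let $D=D_1\cup D_2$, and let $\sigma_1,\sigma_2$ be new symbols. Define a network $G_0$ as follows.

- For each $s\in D\cup\{\sigma_1,\sigma_2\}$, the root has a child $g_s$, which has two leaf children $m_s$ and $m'_s$.
- For each $a\in D$, there is a vertex $d_a$ with a leaf child $\lambda_a$.
- For $j=1,2$, there is an arc $g_sd_a$ whenever $s\in D_j\cup\{\sigma_j\}$, $a\in D_j$ and $s\ne a$.
- There is an arc $oo'$, the *bottleneck*, and there are arcs $g_ao$ and $o'd_a$ for all $a\in D$.

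The only path from $g_a$ to $d_a$ uses the bottleneck.

Refine $G_0$ to a binary network $G$ by replacing vertices of large outdegree with out-trees and vertices of large indegree with in-trees. In the out-tree replacing $g_s$, let $m'_s$ split off first. Put $K=r(G)$.

Let $\mathcal T_0$ consist of the following binary trees:

1. the trees $T_1,T_2$ obtained from $G$ as in Section 4.2;
2. the tree $((v,m_s),m'_s)$, for $j=1,2$, every $v\in V_j$ and every $s\in D_j\cup\{\sigma_j\}$;
3. the tree $\big(((v,m_a),m'_a),\,((w,m_b),m'_b)\big)$, for every forbidden tuple $(v,a,w,b)$.

The taxa are the leaves of $G^+$ and the variables.

**Lemma 7.** If the constraint problem has a solution, then a binary forest-based network with $K$ reticulations displays $\mathcal T_0$. Otherwise $h(\mathcal T_0)>K$.

*Proof.* Let $c$ be a solution. Starting from $G^+$, attach each variable $v$ as a leaf by subdividing the arc entering $\lambda_{c(v)}$. In the resulting binary network, every non-leaf vertex has a child of indegree 1. Such a network is forest-based [1, Section 4]: deleting all arcs that enter reticulations gives the required forest.

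This network displays $T_1$ and $T_2$. It displays the trees of type 2 because $g_s$ reaches $d_{c(v)}$. For a tree of type 3, we have $c(v)\ne a$ or $c(w)\ne b$. So there are disjoint paths from $g_a$ to $d_{c(v)}$ and from $g_b$ to $d_{c(w)}$, at most one of which uses the bottleneck. These paths give the embedding.

Conversely, let $N$ display $\mathcal T_0$ with $r(N)\le K$. Compose the map of Lemma 6 with the contraction of $G$ to $G_0$, obtaining $\psi:V(N)\to V(G_0)$. A directed path in $N$ maps to a directed path in $G_0$. The image uses an arc exactly when the original path uses its anchor.

Consider an embedding of a tree that contains $((v,m_s),m'_s)$ as a subtree. The paths to $m_s$ and $m'_s$ both use the anchor of the arc entering $g_s$. The vertex with cluster $\{v,m_s\}$ must lie below this anchor. So the path to $v$ uses the anchor too, and its image passes through $g_s$.

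For $v\in V_j$, the trees of type 2 now show that $\psi(v)$ is reachable from $g_{\sigma_j}$ and from every $g_a$ with $a\in D_j$. Hence $\psi(v)\in\{d_a,\lambda_a\}$ for a unique $a\in D_j$. Define $c(v)=a$.

Suppose a forbidden tuple $(v,a,w,b)$ has $c(v)=a$ and $c(w)=b$, and take an embedding of its tree. The image of the path to $v$ passes through $g_a$ and then $d_a$, so it uses the bottleneck after $g_a$. Likewise, the image of the path to $w$ uses the bottleneck after $g_b$.

Both paths therefore contain the anchor of the bottleneck. They lie in one out-tree, so they coincide up to that arc. The image of their common part passes through both $g_a$ and $g_b$, which no path of $G_0$ does. Hence $c$ is a solution. ∎

*Proof of Theorem 2.* The network $G$ has $O(\nu^{2/5})$ arcs, so $G^+$ has $O(\nu^{4/5})$ leaves. Thus $\mathcal T_0$ has $n_0=O(\nu/\log\nu)$ taxa, and $K\le n_0$.

Apply Lemma 5 in turn to each of the $n_1\le n_0$ taxa that are missing from some tree. We obtain, in time polynomial in $\nu$, a set $\mathcal T$ of binary trees on a common set of $n=n_0+2n_1$ taxa. Put $k=K+n_1$, so that $k\le n$.

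By Lemmas 5 and 7, if the graph is 3-colourable, then a binary forest-based network with $k$ reticulations displays $\mathcal T$. Otherwise $h(\mathcal T)>k$. Since $n\log n=O(\nu)$, an algorithm with running time $2^{o(n\log n)}\mathrm{poly}(t)$ would contradict ETH. ∎

## 5. Matching upper bounds

The ideas in this section come from [9, 10, 11]. We include the argument to make the exponent explicit.

**Proposition 8.** HYBRIDIZATION NUMBER can be solved in time $n^{O(k)}t$. For binary trees it can be solved in time $2^{O(k\log k)}\mathrm{poly}(n,t)$.

*Proof.* While two leaves have the same parent in every tree, delete one of them. This preserves $h$, since the deleted leaf can be reattached beside the other. If only one leaf remains, accept.

Otherwise write $x\to x'$ if, in every input tree, $x'$ is a descendant of the parent of $x$. After the deletions, this relation is antisymmetric.

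In a binary solution $N$, no two leaves have a common parent. By [10, Lemma 1], $N$ is then obtained from a multigraph of size $O(k)$, its *generator*, by attaching a sequence of leaves along each arc and one leaf below each sink. These arcs and sinks are called *sides*.

Guess the generator, and guess the first and last leaf on each nonempty side. There are $(nk)^{O(k)}$ guesses. We claim that a correct guess determines $N$.

If $x$ is above $x'$ on one side, then $x\to x'$. So the order of the leaves on a side is determined. Also, every leaf $x$ on a side with first leaf $u$ and last leaf $v\neq u$ satisfies $u\to x\to v$.

Conversely, suppose that $u\to x\to v$ and that $x$ is not below the parent of $u$ in $N$. In any embedding, every common ancestor of $x$ and $v$ is then an ancestor of $u$. So $x\to u$, contradicting antisymmetry.

Hence the leaves on this side are exactly those $x$ with $u\to x\to v$ that do not lie on a side below it. We can therefore reconstruct $N$ from the bottom up. To check a candidate, try all of the at most $2^k$ ways to choose one incoming arc at each reticulation.

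The total time is $(nk)^{O(k)}t$. Some network with $O(n\log n)$ reticulations displays all trees on $X$ [15], so we may assume $k=O(n\log n)$. This gives the first bound. For binary trees, first apply the kernel with at most $20k^2$ leaves [8]. ∎

## 6. What remains open

Theorem 2 uses an unbounded number of trees. It does not decide the question of [7] whether a single-exponential algorithm exists for each fixed $t\ge4$. Also, our solution networks are forest-based but not tree-child, so the lower bounds do not cover inference restricted to tree-child networks.

## References

1. K. T. Huber, V. Moulton, G. E. Scholz. Forest-based networks. arXiv:2202.06644, 2022.
2. M. Lafond, V. Moulton. Path partitions of phylogenetic networks. arXiv:2408.06489, 2024.
3. M. Bordewich, C. Semple. Computing the minimum number of hybridization events for a consistent evolutionary history. *Discrete Appl. Math.* 155, 2007.
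4. M. Bordewich, C. Semple. Computing the hybridization number of two phylogenetic trees is fixed-parameter tractable. *IEEE/ACM Trans. Comput. Biol. Bioinform.* 4, 2007.
5. C. Whidden, R. G. Beiko, N. Zeh. Fixed-parameter algorithms for maximum agreement forests. *SIAM J. Comput.* 42, 2013.
6. L. van Iersel, S. Kelk, N. Lekić, L. Stougie. A short note on exponential-time algorithms for hybridization number. arXiv:1312.1255, 2013.
7. L. van Iersel, S. Kelk, N. Lekić, C. Whidden, N. Zeh. Hybridization number on three rooted binary trees is EPT. *SIAM J. Discrete Math.* 30, 2016. arXiv:1402.2136.
8. L. van Iersel, S. Linz. A quadratic kernel for computing the hybridization number of multiple trees. *Inform. Process. Lett.* 113, 2013. arXiv:1203.4067.
9. S. Kelk, C. Scornavacca. Towards the fixed parameter tractability of constructing minimal phylogenetic networks from arbitrary sets of nonbinary trees. arXiv:1207.7034, 2012.
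10. L. van Iersel, S. Kelk, C. Scornavacca. Kernelizations for the hybridization number problem on multiple nonbinary trees. *J. Comput. Syst. Sci.* 82, 2016. arXiv:1311.4045.
11. S. Kelk, C. Scornavacca. Constructing minimal phylogenetic networks from softwired clusters is fixed parameter tractable. *Algorithmica* 68, 2014. arXiv:1108.3653.
12. J. Chen, X. Huang, I. A. Kanj, G. Xia. Strong computational lower bounds via parameterized complexity. *J. Comput. Syst. Sci.* 72, 2006.
13. R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63, 2001.
14. D. Lokshtanov, D. Marx, S. Saurabh. Slightly superexponential parameterized problems. *SIAM J. Comput.* 47, 2018.
15. M. Bordewich, C. Semple. A universal tree-based network with the minimum number of reticulations. *Discrete Appl. Math.* 250, 2018.
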